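\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}

\title{The effect of competition in contests:\\ Beyond parametric types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how prize inequality affects effort when agents' cost functions are privately drawn from a finite set and need not be multiples of one another. For types ordered by marginal cost, we give necessary and sufficient conditions for a transfer between prizes to encourage effort under concave costs, and to discourage it under convex costs. We also characterize the pairs of contests that can be ranked across all ordered concave environments, and deduce that winner-takes-all is optimal in each of them. This answers a question of Baranski and Goel (2024). The ordering cannot be dropped: with arbitrary concave types, no two distinct contests with the same budget can be ranked. Still, with $N+1$ agents and a least likely type of probability $p_{\min}$, winner-takes-all loses at most a share $(N+1)(1-p_{\min})^N$ of the optimal effort, and this exponential rate is exact.
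\end{abstract}

\section{Introduction}

A contest organizer must decide how unequal to make the prizes, usually without knowing the contestants' costs. Most of what is known about this decision assumes that costs differ only by a scale factor. That assumption is restrictive. One contestant may have a head start on the easy part of a task and another on the hard part, and one may face a set-up cost that another avoids.

Baranski and Goel (2024), henceforth BG, characterize equilibrium for any finite set of types ordered by marginal cost. Their main result on competition (their Theorem 3) concerns parametric types $\theta_kc(x)$. It considers a transfer to a better-ranked prize that either goes to the top prize or does not raise the utility of the most efficient type. If such a transfer weakly raises effort under linear costs, it does so under concave costs. If it weakly lowers effort under linear costs, it does so under convex costs. BG conclude that winner-takes-all is optimal for concave parametric types, and leave the non-parametric case open.

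In this paper, we first solve the problem for all ordered type-spaces. Under concave costs, a transfer encourages effort whenever it does not reduce the highest equilibrium effort. No hypothesis about linear costs is needed, and the condition cannot be weakened. Under convex costs, we show that the hypotheses of BG's theorem cannot hold together once there are two or more types, and we replace them with an exact condition. We then compare arbitrary pairs of contests. One contest yields more effort than another in every ordered concave environment if and only if it does so with two linear types. In particular, winner-takes-all is optimal for every ordered concave type-space.

It is then natural to conjecture that concavity alone makes winner-takes-all optimal. We show that this is false. Once marginal costs may cross, any contest beats any other contest with the same budget in some environment with two concave types. We also measure the failure. For fixed type probabilities, the worst-case share of effort that winner-takes-all loses is $(1-p_{\min})^{N+o(N)}$.

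The literature has mostly studied identical agents or parametric types. With identical agents, Barut and Kovenock (1998) show that the division of the budget is irrelevant under linear costs, and Fang, Noe, and Strack (2020) sign the effect of competition under concave and convex costs. With a continuum of parametric types, Moldovanu and Sela (2001) prove that winner-takes-all is optimal under concave costs, Zhang (2024) treats convex costs, and Goel (2022) gives a conditional result analogous to BG's. Olszewski and Siegel (2020) study prize design in the limit of many agents. Recent work varies the designer's objective (Golrezaei, Hajiaghayi, and Shin, 2026) or lets agents choose distributions of output (Whitmeyer, 2026). We keep the classical game and objective and enlarge the type-space.

We borrow several ideas. The representation of equilibrium by quantiles, and the device of weighting the linear-cost effect by a monotone function, come from BG and Goel (2022). The order that ranks contests turns out to be the excess wealth order (Shaked and Shanthikumar, 2007, Section 3.C), which Li (2005) applied to auction rents. Our comparison of equilibria through the set of types whose utility rises is in the spirit of arguments for assignment markets (Demange and Gale, 1985).

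\section{Model}

\subsection*{Contest environment}
There are $N+1\ge3$ risk-neutral agents. Each privately and independently draws a cost function from a \emph{type-space} $\C=\{c_1,\dots,c_K\}$, where $c_k$ has probability $p_k>0$. Let $P_k=p_1+\dots+p_k$ and $P_0=0$. Each $c_k:\R_+\to\R_+$ is continuous and unbounded, has $c_k(0)=0$, and is differentiable with $c_k'>0$ on $(0,\infty)$.

The type-space is \emph{ordered} if $c_1'(x)>\dots>c_K'(x)$ for all $x>0$. It is \emph{parametric} if $c_k=\theta_kc$ with $\theta_1>\dots>\theta_K>0$. It is \emph{concave}, \emph{convex}, or \emph{linear} if all of its types are.

\subsection*{Contest}
The set of contests is $\V=\{v\in\R^{N+1}:0=v_0\le\dots\le v_N,\ v_N>0\}$. Agents choose efforts simultaneously, and ties are broken uniformly at random. An agent of type $k$ who exerts effort $x$ and outranks exactly $m$ rivals earns $v_m-c_k(x)$. The \emph{budget} of $v$ is $|v|=\sum_mv_m$. For a given budget $V$, the \emph{winner-takes-all} contest is $v^*=(0,\dots,0,V)$.

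\subsection*{Equilibrium}
We consider symmetric Bayes-Nash equilibria. Type $k$ has effort distribution $F_k$ and utility $u_k$. The ex-ante effort $X_v$ has distribution $F=\sum_kp_kF_k$ and quantile function $x_v$, so that $\E[X_v]=\int_0^1x_v(t)\,dt$.

\subsection*{Competition}
A direction $d\in\R^{N+1}$ is \emph{feasible} at $v$ if $v+\tau d\in\V$ for all small $\tau>0$, and $\partial_d$ denotes the right derivative in $\tau$ at zero. For $1\le m'<m\le N$, the \emph{transfer} from $m'$ to $m$ is the direction with $d_m=1$, $d_{m'}=-1$, and all other entries zero.

\subsection*{Notation}
Let $H^N_m(t)=\binom Nmt^m(1-t)^{N-m}$ and $H^N_{\le m}=\sum_{i\le m}H^N_i$. For any vector $v$, let $\pi_v=\sum_mv_mH^N_m$. This is the expected prize of an agent who beats each rival with probability $t$. We use the identities
\begin{equation}\label{binom}
\pi_v'=N\sum_{m=1}^N(v_m-v_{m-1})H^{N-1}_{m-1},\qquad \int_s^1H^N_m(t)\,dt=\frac{H^{N+1}_{\le m}(s)}{N+1}.
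\end{equation}
For $v\in\V$, the function $\pi_v$ is strictly increasing, and we define
\[
\Phi_v(s)=\int_s^1\big(\pi_v(t)-\pi_v(s)\big)dt=\int_s^1(1-t)\pi_v'(t)\,dt .
\]
Note that $\Phi_v(0)=|v|/(N+1)$.

Finally, $Y$ dominates $X$ in the \emph{increasing convex order} if $\E[G(Y)]\ge\E[G(X)]$ for all increasing convex $G$. This holds if and only if the integral of the quantile function over $[s,1]$ is at least as large for $Y$ as for $X$, for every $s$ (Shaked and Shanthikumar, 2007, Section 4.A).

\section{Equilibrium}

We first show that expected effort is well defined without any ordering of types. All proofs are in the appendix.

\begin{lemma}\label{lem:eq}
For any type-space and any $v\in\V$, a symmetric equilibrium exists, and all symmetric equilibria have the same $F$. This distribution is continuous, its support is an interval $[0,b]$, and the expected prize $R=\pi_v\circ F$ satisfies
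\begin{equation}\label{envelope}
R(x)=\min\Big\{v_N,\ \min_k\big(u_k+c_k(x)\big)\Big\}.
\end{equation}
\end{lemma}

For ordered type-spaces, Theorem 1 of BG gives the equilibrium explicitly. Type $k$ mixes over $[b_{k-1},b_k]$, where $b_k=x_v(P_k)$ and $b_0=0$, and
\begin{equation}\label{rec}
c_k(x_v(t))-c_k(b_{k-1})=\pi_v(t)-\pi_v(P_{k-1})\qquad\text{for }t\in[P_{k-1},P_k].
\end{equation}
Adjacent types therefore meet at a single effort level. We record the ratios of their marginal costs there by defining the \emph{local parameters} of $\C$ at $v$:
\[
\theta_1=1,\qquad \theta_{k+1}=\theta_k\,\frac{c_{k+1}'(b_k)}{c_k'(b_k)} .
\]
For a parametric type-space, these are its own parameters, normalized so that $\theta_1=1$. Put $\omega_0=1$ and $\omega_k=1/\theta_{k+1}-1/\theta_k>0$ for $1\le k<K$. Given a direction $d$, write $D=\pi_d$ and
\begin{equation}\label{lambda}
\lambda(t)=\sum_{k=0}^{K-1}\omega_k\big[D(\max\{t,P_k\})-D(P_k)\big].
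\end{equation}
Equivalently, $\lambda(0)=0$ and $\lambda'=D'/\theta_k$ on $(P_{k-1},P_k)$. By \eqref{rec}, $\lambda(t)$ is the effect of $d$ on effort at quantile $t$ when the types are the linear functions $\theta_kx$. The next result shows that, to first order, every ordered concave or convex type-space behaves like a parametric one.

\begin{lemma}\label{lem:local}
Let $d$ be feasible at $v$, and let $\C$ be ordered and either concave or convex. In the convex case, assume that $v_m>0$ whenever $d_m\ne0$, as holds for every feasible transfer. Then
\[
\partial_dx_v(t)=\beta(t)\lambda(t)\quad(0<t\le1),\qquad \partial_d\int_s^1x_v=\int_s^1\beta\lambda\quad(0\le s\le1),
\]
where $\beta$ is positive and continuous on $(0,1]$. It is nondecreasing if $\C$ is concave and nonincreasing if $\C$ is convex.

Conversely, fix $p$, $v$, and $1=\theta_1>\dots>\theta_K>0$. Every positive, continuous, nondecreasing (nonincreasing) $\beta$ on $[0,1]$ arises from a concave (convex) parametric type-space with parameters $\theta$.
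\end{lemma}

\section{Effect of competition on expected effort}

We begin with single transfers under ordered types. We then compare whole contests, and finally drop the ordering.

\subsection{Ordered types: Transfers between prizes}

For the transfer from $m'$ to $m$, we have $D=H^N_m-H^N_{m'}$. Let $\bar t=\max\{t\in[0,1]:\lambda(t)\ge0\}$.

\begin{theorem}\label{thm:transfer}
Fix $p$, a contest $v$, a transfer $d$ from $m'$ to $m$ that is feasible at $v$, and $1=\theta_1>\dots>\theta_K>0$. Consider all ordered type-spaces whose local parameters at $v$ are $\theta$.
\begin{enumerate}
\item We have $\partial_d\E[X_v]\ge0$ for all the concave ones if and only if
\begin{equation}\label{T}
m=N\qquad\text{or}\qquad\sum_{k=1}^{K-1}\omega_k\big(H^N_m(P_k)-H^N_{m'}(P_k)\big)\le0 .
\end{equation}
If \eqref{T} holds and $K\ge2$, the effect is strictly positive for all of them.
\item We have $\partial_d\E[X_v]\le0$ for all the convex ones if and only if $\int_0^{\bar t}\lambda(t)\,dt\le0$.
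\end{enumerate}
\end{theorem}

Condition \eqref{T} is equivalent to $\lambda(1)\ge0$, so it says that the highest effort $b_K$ does not fall. Since $u_K=v_N-c_K(b_K)$, for $m<N$ it says that $u_K$ does not rise. For parametric types it is thus the standing hypothesis of BG's Theorem 3.

Applying part 1 to linear types shows that, when $K\ge2$, condition \eqref{T} forces the effect under linear costs to be strictly positive. So BG's additional hypothesis on linear costs is redundant in the concave case, and is never met in the convex case. With two or more types, the transfers covered by part 2 all violate \eqref{T}.

If only the probabilities $p$ are known, the theorem reduces to two thresholds. Let $t_0$ be the unique zero of $D$ in $(0,1)$, and let $t_+$ be the maximizer of $D$.

\begin{corollary}\label{cor:thresholds}
Fix $p$ with $K\ge2$, and a transfer from $m'$ to $m<N$ that is feasible at $v$.
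\begin{enumerate}
\item The transfer raises expected effort in every ordered concave type-space if and only if $P_{K-1}\le t_0$.
\item It lowers expected effort in every ordered convex type-space if and only if $P_1\ge t_+$.
\end{enumerate}
For $m'=m-1$, the thresholds are
\[
t_0=\frac m{N+1},\qquad t_+=\frac{m+\sqrt{m(N+1-m)/N}}{N+1}.
\]
\end{corollary}

Part 2 has an implication for design. Every adjacent transfer with $m<N$ has $t_+\le(N-1+\sqrt2)/(N+1)$. Suppose that $P_1$ is at least this large and that $\C$ is ordered and convex with $K\ge2$. Then averaging two unequal adjacent intermediate prizes strictly raises effort, so every optimal division of a budget has $v_1=\dots=v_{N-1}$. Golrezaei, Hajiaghayi, and Shin (2026) obtain this shape for a different class of objectives.

\subsection{Ordered types: Ranking contests}

Corollary \ref{cor:thresholds} shows that greater prize inequality does not rank contests once types are private, even under concave costs. The next result identifies the order that does.

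\begin{theorem}\label{thm:rank}
For $v,w\in\V$, the following are equivalent:
\begin{enumerate}
\item $\Phi_w(s)\ge\Phi_v(s)$ for all $s\in[0,1]$.
\item In every ordered concave environment, $X_w$ dominates $X_v$ in the increasing convex order.
\item In every environment with two linear types, $\E[X_w]\ge\E[X_v]$.
\end{enumerate}
If these hold, then $\E[X_w]>\E[X_v]$ in every ordered concave environment in which $\Phi_w(P_k)>\Phi_v(P_k)$ for some $k$.
\end{theorem}

The winner-takes-all contest is the greatest element of this order among contests within a budget.

\begin{corollary}\label{cor:wta}
Let $\C$ be ordered and concave. If $|v|\le V$, then $X_{v^*}$ dominates $X_v$ in the increasing convex order. If $K\ge2$, then $v^*$ is the unique maximizer of $\E[X_v]$ subject to $|v|\le V$.
\end{corollary}

\subsection{Arbitrary types}

We now let marginal costs cross. Concavity alone then supports no ranking at all.

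\begin{theorem}\label{thm:none}
Let $v\ne w$ be any two contests with the same budget. There is an environment with two concave types in which $\E[X_v]>\E[X_w]$. In particular, every other division of the budget strictly beats winner-takes-all in some such environment.
\end{theorem}

For an example, take three agents and the types
\[
c_A(x)=\min\Big\{x,\ \frac{x+7/8}{106}\Big\},\qquad c_B(x)=\frac x{104},
\]
with probabilities $3/4$ and $1/4$. The kink in $c_A$ can be smoothed without affecting either equilibrium below. Type $A$ has, in effect, a set-up cost followed by a lower marginal cost than $B$.

Under $v=(0,1,1)$, type $B$ occupies the quantiles $[0,1/4]$, and neither type earns a rent. Under $w=(0,0,2)$, type $A$ sometimes forgoes the set-up cost and occupies the quantiles $[0,1/20]$. Type $B$ moves up to $[1/20,3/10]$ and earns a rent at the designer's expense. Formula \eqref{family} in the appendix gives $\E[X_v]\approx69.896$ and $\E[X_w]\approx69.881$, a difference of exactly $3/200$.

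To measure how large such a loss can be, fix $p$ with $K\ge2$, let $p_{\min}=\min_kp_k$, and define
\[
\delta_N(p)=\sup\Big\{1-\frac{\E[X_{v^*}]}{\E[X_v]}\Big\}.
\]
The supremum is over all concave type-spaces with $K$ types and all $v\in\V$ with $|v|\le V$. By rescaling costs, it does not depend on $V$.

\begin{theorem}\label{thm:rate}
For every $N\ge2$,
\[
\delta_N(p)\le(N+1)(1-p_{\min})^N .
\]
Moreover, $\lim_{N\to\infty}\delta_N(p)^{1/N}=1-p_{\min}$.
\end{theorem}

The upper bound holds uniformly over cost functions. Its proof shows that switching to $v^*$ raises the expected prize at any effort level in the support of $X_v$ by no more than the increase in the top prize, and by no more than the largest rent under $v^*$. These rents are exponentially small, because an agent is likely to meet a rival of her own type. The matching lower bound uses a contest with two equal prizes.

\section{Conclusion}

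For types ordered by marginal cost, we have found exactly when a transfer encourages effort under concave costs, when it discourages effort under convex costs, and when two contests can be ranked across concave environments. Winner-takes-all is optimal throughout the ordered concave domain. For arbitrary concave types it can be beaten, but only by a share that vanishes at a known exponential rate as the number of agents grows.

Two questions remain. Our bound on the loss is uninformative when some type has probability below about $(\log N)/N$, and we have not determined $\sup_p\delta_N(p)$. Under convex costs, we describe the shape of the optimal contest only when the least efficient type is sufficiently likely.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Baranski, A. and S. Goel (2024): ``The effect of competition in contests: A unifying approach,'' arXiv:2410.04970.

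Barut, Y. and D. Kovenock (1998): ``The symmetric multiple prize all-pay auction with complete information,'' \emph{European Journal of Political Economy}, 14, 627--644.

Demange, G. and D. Gale (1985): ``The strategy structure of two-sided matching markets,'' \emph{Econometrica}, 53, 873--888.

Elkind, E., A. Ghosh, and P. W. Goldberg (2021): ``Contest design with threshold objectives,'' arXiv:2109.03179.

Fang, D., T. Noe, and P. Strack (2020): ``Turning up the heat: The discouraging effect of competition in contests,'' \emph{Journal of Political Economy}, 128, 1940--1975.

Goel, S. (2022): ``Optimal grading contests,'' arXiv:2205.05207.

Golrezaei, N., M. Hajiaghayi, and S. Shin (2026): ``Optimal contest beyond convexity,'' arXiv:2604.04844.

Li, X. (2005): ``A note on expected rent in auction theory,'' \emph{Operations Research Letters}, 33, 531--534.

Moldovanu, B. and A. Sela (2001): ``The optimal allocation of prizes in contests,'' \emph{American Economic Review}, 91, 542--558.

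Nash, J. (1951): ``Non-cooperative games,'' \emph{Annals of Mathematics}, 54, 286--295.

Olszewski, W. and R. Siegel (2020): ``Performance-maximizing large contests,'' \emph{Theoretical Economics}, 15, 57--88.

Shaked, M. and J. G. Shanthikumar (2007): \emph{Stochastic Orders}, Springer.

Whitmeyer, M. (2026): ``Distributional competition,'' arXiv:2601.22112.

Zhang, M. (2024): ``Optimal contests with incomplete information and convex effort costs,'' \emph{Theoretical Economics}, 19, 95--129.
\par\endgroup

\appendix
\section{Proofs for Section 3 (Equilibrium)}

\begin{proof}[Proof of Lemma \ref{lem:eq}]
With uniform tie-breaking, effort $x$ against a distribution $F$ earns the average of $\pi_v$ over $[F(x-),F(x)]$.

\textbf{Structure.} In equilibrium $F$ has no atom, since a slightly higher effort would raise the expected prize by a discrete amount. So $R$ is continuous, and every point in the support of $F_k$ is optimal for type $k$. The support of $F$ has no gap and starts at zero, since otherwise some type could lower its effort without lowering its prize. Optimality gives $R\le u_k+c_k$ for all $k$, with equality for some $k$ at each point of $[0,b]$. Beyond $b$ we have $R=v_N$. This proves \eqref{envelope}.

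\textbf{Existence.} Choose an integer $\bar x$ with $c_k(\bar x-1)>v_N$ for all $k$, and restrict effort to $\{0,1/n,\dots,\bar x\}$. This finite symmetric game has a symmetric equilibrium $(F^n_k)$ (Nash, 1951), supported in $[0,\bar x-1]$. Along a subsequence, each $F_k^n$ converges weakly to some $F_k$.

Suppose that $F=\sum_kp_kF_k$ has an atom at $x$, and let $x\pm\xi$ be continuity points of $F$. An agent whose effort lies in $(x-\xi,x+\xi]$ earns on average the mean of $\pi_v$ over $[F^n(x-\xi),F^n(x+\xi)]$. The first grid point above $x+\xi$ earns at least $\pi_v(F^n(x+\xi))$. As $n\to\infty$ and then $\xi\to0$, the difference has a positive limit, while the extra cost vanishes. This contradicts equilibrium.

So $F$ is continuous and $F^n\to F$ uniformly. The expected prize functions therefore converge uniformly to $\pi_v\circ F$, and the best-response inequalities pass to the limit.

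\textbf{Comparing equilibria.} Take equilibria $(F,R,u)$ and $(\tilde F,\tilde R,\tilde u)$ of two possibly different contests in the same environment, and let $\Delta=\tilde R-R$. Each type can use its effort from one equilibrium in the other, so
\begin{equation}\label{RP}
\Delta(x)\le\tilde u_k-u_k\le\Delta(\tilde x)\qquad\text{for }x\in\operatorname{supp}F_k,\ \tilde x\in\operatorname{supp}\tilde F_k .
\end{equation}
Fix $z$, and let $O=\{x:\Delta(x)>z\}$ and $S=\{k:\tilde u_k-u_k>z\}$. By \eqref{RP}, $\operatorname{supp}F_k$ misses $O$ for $k\notin S$, and $\operatorname{supp}\tilde F_k\subset O$ for $k\in S$. Viewing distributions as measures, we obtain
\begin{equation}\label{mass}
F(O)\le\sum_{k\in S}p_k\le\tilde F(O).
\end{equation}

\textbf{Uniqueness.} Let the two contests coincide, take $z=0$, and suppose $O\ne\emptyset$. The set $O$ is open and bounded, and $F=\tilde F$ at the endpoints of its components. Hence $F(O)=\tilde F(O)$, and \eqref{mass} holds with equality. So all the $\tilde F$-mass of $O$ lies in the closed set $\bigcup_{k\in S}\operatorname{supp}\tilde F_k\subset O$.

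The left endpoint $x_0$ of a component is outside this closed set. For $x$ slightly above $x_0$, it follows that $\tilde F(x)=\tilde F(x_0)=F(x_0)\le F(x)$, which contradicts $x\in O$. Thus $\tilde F\le F$, and by symmetry $\tilde F=F$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Let $g_k=c_k^{-1}$. By \eqref{rec} and induction on $k$, the derivative $\partial_dx_v(t)$ exists for $t>0$. On $[P_{k-1},P_k]$ it satisfies
\[
c_k'(x_v(t))\,\partial_dx_v(t)=c_k'(b_{k-1})\,\partial_db_{k-1}+D(t)-D(P_{k-1}),
\]
where the first term on the right is absent for $k=1$. Define $\beta(t)=\theta_k/c_k'(x_v(t))$ on this interval. By the definition of $\theta_{k+1}$, the two values assigned at $P_k$ agree. Differentiable concave or convex functions are continuously differentiable, so $\beta$ is continuous. It has the stated monotonicity on each interval, and hence on $(0,1]$. Dividing the display by $\theta_k$ shows that $\partial_dx_v/\beta$ satisfies
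\[
\lambda(t)=\lambda(P_{k-1})+\frac{D(t)-D(P_{k-1})}{\theta_k},\qquad\lambda(0)=0,
\]
which is the recursion defining $\lambda$.

To differentiate under the integral, we check that the difference quotients are uniformly bounded. For $t\ge P_1$, all the $g_k$ and $c_k$ are evaluated on compact subsets of $(0,\infty)$, where they are Lipschitz. For $t<P_1$, we have $x_v(t)=g_1(\pi_v(t))$. If $c_1$ is concave, then $g_1$ is convex and increasing, hence Lipschitz on bounded sets. If $c_1$ is convex, then $|g_1(y')-g_1(y)|\le|y'-y|\,g_1(y)/y$ for $y>0$, and the assumption on $d$ gives $|D|\le C\pi_v$ for some constant $C$. The quotients are bounded in both cases.

For the converse, let $\ell(0)=0$ and $\ell'=\pi_v'/\theta_k$ on $(P_{k-1},P_k)$. Define $g$ by $g(0)=0$, $g'(\ell(t))=\beta(t)$, and $g'=\beta(1)$ beyond $\ell(1)$. Then $c=g^{-1}$ is concave (convex) when $\beta$ is nondecreasing (nonincreasing). For the types $c_k=\theta_kc$, equation \eqref{rec} gives $c(x_v(t))=\ell(t)$. Hence $\theta_k/c_k'(x_v(t))=g'(\ell(t))=\beta(t)$.
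\end{proof}

\section{Proofs for Section 4 (Effect of competition)}

For nonnegative $\beta$ with $\beta\lambda$ integrable, Fubini's theorem gives
\begin{equation}\label{layer}
\int_0^1\beta\lambda=\int_0^\infty\Big(\int_{\{\beta>y\}}\lambda\Big)dy .
\end{equation}
The sets $\{\beta>y\}$ are intervals ending at $1$ if $\beta$ is nondecreasing, and intervals starting at $0$ if it is nonincreasing. Indicators of such intervals are $L^1$ limits of positive continuous monotone functions. By Lemma \ref{lem:local}, we obtain two criteria for given $p$, $v$, $d$, and $\theta$.
\begin{itemize}
\item[(a)] The effect $\partial_d\E[X_v]$ is nonnegative for all ordered concave type-spaces if and only if $\int_s^1\lambda\ge0$ for all $s$. It is positive for all of them if $\int_s^1\lambda>0$ for all $s<1$.
\item[(b)] The effect is nonpositive for all ordered convex type-spaces if and only if $\int_0^s\lambda\le0$ for all $s$. It is negative for all of them if $\int_0^s\lambda<0$ for all $s>0$.
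\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
\textbf{Shape of $D$.} The ratio $H^N_m/H^N_{m'}$ increases from $0$ to $\infty$. So $D<0$ on $(0,t_0)$ and $D>0$ on $(t_0,1)$. Since $\int_0^1D=0$, we have $\int_P^1D>0$ for all $P\in(0,1)$. Also $D(0)=0$, and $D(1)=0$ if $m<N$. By \eqref{binom},
\[
D'=N\big[-H^{N-1}_{m'-1}+H^{N-1}_{m'}+H^{N-1}_{m-1}-H^{N-1}_m\big],
\]
where the last term is absent if $m=N$. Descartes' rule of signs in the variable $t/(1-t)$ shows that $D'$ has at most two zeros in $(0,1)$, and at most one if $m=N$. So there are $0<t_-<t_0<t_+\le1$ such that $D$ strictly decreases on $[0,t_-]$, strictly increases on $[t_-,t_+]$, and strictly decreases on $[t_+,1]$. Here $t_+=1$ exactly when $m=N$.

\textbf{Shape of $\lambda$.} The function $\lambda$ starts at zero and has the same intervals of monotonicity as $D$. Since $t_+$ maximizes $D$, equation \eqref{lambda} gives $\lambda(t_+)>0$. So there is $t^*\in(0,\bar t)$ such that $\lambda$ is negative on $(0,t^*)$, positive on $(t^*,\bar t)$, and negative on $(\bar t,1]$. If $m=N$, then $\lambda(1)>0$. If $m<N$, then $\lambda(1)=-\sum_{k\ge1}\omega_kD(P_k)$. Thus \eqref{T} is equivalent to $\lambda(1)\ge0$, that is, to $\bar t=1$.

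\textbf{Condition \eqref{T} signs the linear effect.} Let $A(P)=\int_P^1(D(t)-D(P))\,dt$. Since $A(0)=0$, we have $\int_0^1\lambda=\sum_{k\ge1}\omega_kA(P_k)$. This is zero if $K=1$, so suppose $K\ge2$, and let $P\in(0,1)$.

If $m=N$, then $A(P)>0$. For $P\le t_0$ this is because $D(P)\le0<\int_P^1D$, and for $P>t_0$ it is because $D$ increases on $[P,1]$. If $m<N$, then
\[
A(P)+(1-t_0)D(P)=\int_P^1D+(P-t_0)D(P)>0,
\]
because $D(P)$ has the sign of $P-t_0$. Summing with weights $\omega_k$ gives $\int_0^1\lambda>(1-t_0)\lambda(1)$. In both cases, \eqref{T} implies $\int_0^1\lambda>0$.

\textbf{Part 1.} Under \eqref{T}, the function $s\mapsto\int_s^1\lambda$ increases on $[0,t^*]$ and then strictly decreases to zero. By the previous step it is nonnegative, and it is positive on $[0,1)$ if $K\ge2$. If \eqref{T} fails, it is negative for $s$ near $1$. Now apply (a).

\textbf{Part 2.} The function $s\mapsto\int_0^s\lambda$ decreases from zero on $[0,t^*]$, increases on $[t^*,\bar t]$, and decreases afterwards. It is therefore nonpositive everywhere if and only if it is nonpositive at $\bar t$. Now apply (b).
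\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:thresholds}]
Every positive vector $(\omega_1,\dots,\omega_{K-1})$ comes from some $\theta$. If $P_{K-1}\le t_0$, then $D(P_k)\le0$ for all $k<K$, so \eqref{T} holds for every $\theta$. Otherwise \eqref{T} fails when $\omega_{K-1}$ is large. This proves part 1.

For part 2, write
\[
\int_0^s\lambda=\int_0^sD+\sum_{k\ge1}\omega_k\int_{P_k}^{\max\{s,P_k\}}\big(D(t)-D(P_k)\big)dt .
\]
The first term is negative for $0<s<1$ and zero at $s=1$. If $P_1\ge t_+$, the other terms are nonpositive, and they are negative at $s=1$. So (b) gives a negative effect. If $P_1<t_+$, the term with $k=1$ is positive for some $s$: take $s=1$ if $P_1\le t_0$, and $s=t_+$ otherwise. The criterion in (b) then fails when $\omega_1$ is large.

Finally, let $m'=m-1$. Then $D$ is a positive multiple of $t^{m-1}(1-t)^{N-m}((N+1)t-m)$. Its interior critical points solve $N(N+1)t^2-2mNt+m(m-1)=0$, and $t_+$ is the larger root.
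\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Clearly 2 implies 3. For the types $x$ and $x/(1+a)$ with $P_1=s$, equation \eqref{rec} gives
\begin{equation}\label{binary}
\E[X_v]=\Phi_v(0)+a\Phi_v(s).
\end{equation}
Letting $a\to\infty$ shows that 3 implies 1 on $(0,1)$, and continuity gives the endpoints.

Now assume 1. Let $d=w-v$ and $\bar D(s)=\frac1{1-s}\int_s^1D$. Then
\[
\bar D(s)-D(s)=\frac{\Phi_w(s)-\Phi_v(s)}{1-s}\ge0,\qquad \bar D'(s)=\frac{\bar D(s)-D(s)}{1-s}\ge0 .
\]
Fix an ordered concave environment and a contest $v+\tau d$ with $\tau\in[0,1)$, and compute $\lambda$ from the local parameters at that contest. For $s<1$, put $s_k=\max\{s,P_k\}$. Since $\bar D(s_k)\ge\bar D(P_k)$,
\[
\int_s^1\lambda=\sum_{k=0}^{K-1}\omega_k(1-s_k)\big[\bar D(s_k)-D(P_k)\big]\ge\sum_{k=0}^{K-1}\omega_k\frac{1-s_k}{1-P_k}\big[\Phi_w(P_k)-\Phi_v(P_k)\big]\ge0 .
\]
Apply \eqref{layer} to the nondecreasing weight $\beta\mathbf 1_{[s,1]}$. By Lemma \ref{lem:local}, the continuous function $\tau\mapsto\int_s^1x_{v+\tau d}$ has a nonnegative right derivative on $[0,1)$, and so is nondecreasing. This proves 2.

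If $\Phi_w(P_k)>\Phi_v(P_k)$ for some $k$, then $\int_s^1\lambda>0$ for all $s<1$. By (a), expected effort is then strictly increasing in $\tau$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wta}]
We use the standard decomposition into equal-prize contests (see, e.g., Elkind, Ghosh, and Goldberg, 2021). For $j=1,\dots,N$, let $\mu_j=j(v_{N+1-j}-v_{N-j})\ge0$, so that $\sum_j\mu_j=|v|$. By \eqref{binom}, $(1-t)\pi_v'(t)=\sum_j\mu_jH^N_{N-j}(t)$, and hence
\[
\Phi_v(s)=\frac1{N+1}\sum_{j=1}^N\mu_jH^{N+1}_{\le N-j}(s).
\]
For $s\in(0,1)$, the numbers $H^{N+1}_{\le N-j}(s)$ are positive and strictly decreasing in $j$. So $\Phi_v<\Phi_{v^*}$ on $(0,1)$ whenever $|v|\le V$ and $v\ne v^*$. Now apply Theorem \ref{thm:rank}.
\end{proof}

Theorems \ref{thm:none} and \ref{thm:rate} use the same construction. Let
\[
M_v(s)=\Phi_v(0)-\Phi_v(s)=\int_0^s(1-t)\pi_v'(t)\,dt=(1-s)\pi_v(s)+\int_0^s\pi_v .
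\]

\begin{lemma}\label{lem:family}
Let $v,w\in\V$ have the same budget, let $q\in(0,1)$, and let $s,s'\in[0,1-q)$ satisfy
\[
\frac1a:=\pi_w(s')-\pi_v(s)>0,\qquad\frac1{a'}:=\pi_v(s+q)-\pi_w(s'+q)>0 .
\]
There are two concave types, with probabilities $1-q$ and $q$, for which $\E[X_v]\le(1+a+a')\Phi_v(0)$ and
\begin{equation}\label{gap}
\E[X_v]-\E[X_w]=\frac{M_w(s')-M_v(s)}{\pi_w(s')-\pi_v(s)}-\frac{M_v(s+q)-M_w(s'+q)}{\pi_v(s+q)-\pi_w(s'+q)} .
\end{equation}
\end{lemma}

\begin{proof}
By the choice of $a$ and $a'$,
\[
f:=a\pi_v(s)+a'\pi_v(s+q)=a\pi_w(s')+a'\pi_w(s'+q).
\]
Let type $B$ have probability $q$, and set
\[
c_A(x)=\min\Big\{x,\frac{x+f}{1+a+a'}\Big\},\qquad c_B(x)=\frac x{1+a}.
\]
Under $v$, assign the quantiles $[s,s+q]$ to $B$ and the rest to $A$, with efforts
\[
x_v(t)=\pi_v(t)+a\big(\pi_v(t)-\pi_v(s)\big)^++a'\big(\pi_v(t)-\pi_v(s+q)\big)^+ .
\]
This is the maximum of three affine functions of $\pi_v(t)$. Inverting it gives
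\[
R=\min\{v_N,\ c_A,\ u_B+c_B\},\qquad u_B=\frac{a\pi_v(s)}{1+a}.
\]
Moreover, $R=c_A$ on $A$'s efforts and $R=u_B+c_B$ on $B$'s efforts. So this is an equilibrium, and
\begin{equation}\label{family}
\E[X_v]=\Phi_v(0)+a\Phi_v(s)+a'\Phi_v(s+q).
\end{equation}
The same argument applies to $w$ with $s'$ in place of $s$, because $f$ is unchanged. Subtracting the two formulas gives \eqref{gap}.

In both equilibria, the kink of $c_A$ lies in the interior of $B$'s interval of efforts, where $R<c_A$. We can therefore smooth $c_A$ in a small neighborhood of the kink, keeping it concave and strictly above both prize functions there. Neither equilibrium changes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:none}]
The polynomial $\pi_v'-\pi_w'$ is nonzero, so it has a constant strict sign on some interval $(0,q]$ with $q<1$. If the sign is negative, then $M_v(q)<M_w(q)$, so $\Phi_v(q)>\Phi_w(q)$. Two linear types then suffice, by \eqref{binary}.

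If the sign is positive, Lemma \ref{lem:family} applies with $s=0$ and all small $s'>0$. The first ratio in \eqref{gap} lies in $[1-s',1]$, so it tends to $1$ as $s'\to0$. The second tends to
\[
\frac{\int_0^q(1-t)(\pi_v'-\pi_w')\,dt}{\int_0^q(\pi_v'-\pi_w')\,dt}<1 .
\]
So \eqref{gap} is positive for small $s'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Normalize $V=1$. Fix a concave type-space and a contest $v$ with $|v|\le1$, and let stars denote the equilibrium under $v^*$. Put
\[
\Delta=R^*-R,\qquad\epsilon=1-v_N,\qquad\eta=(1-p_{\min})^N .
\]
For the upper bound we may assume $(N+1)\eta<1$.

\textbf{Step 1: $\Delta\le\epsilon$.} Suppose that $O=\{\Delta>z\}$ is nonempty for some $z>\epsilon$. We have $\Delta(0)=0$, and $\Delta\le\epsilon$ on $[b,\infty)$. So each component of $O$ is an interval $(x_1,x_2)$ with $0<x_1<x_2<b$ and $\Delta(x_i)=z$. Since $R^*=(F^*)^N$, this means that $F^*(x_i)=h(F(x_i))$, where $h(t)=(\pi_v(t)+z)^{1/N}$.

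Using \eqref{binom} with $v_{N-1}\le\epsilon$, and then Jensen's inequality with weights $v_N$ and $\epsilon$, we get
\[
\frac{\pi_v'(t)}N\le v_Nt^{N-1}+\epsilon\le(v_Nt^N+\epsilon)^{1-1/N}<(\pi_v(t)+z)^{1-1/N}.
\]
Hence $h'<1$. As $F(x_1)<F(x_2)$, each component has strictly less mass under $F^*$ than under $F$. This contradicts \eqref{mass}.

\textbf{Step 2: $\Delta\le\eta$ on $[0,b]$.} At the lowest point of $\operatorname{supp}F_k^*$ we have $F^*\le1-p_k$, so $u_k^*\le(1-p_k)^N\le\eta$. Every $x\in[0,b]$ lies in the support of some $F_k$. Since $u_k\ge0$, inequality \eqref{RP} gives $\Delta(x)\le u_k^*\le\eta$.

\textbf{Step 3: the upper bound.} Let $\zeta=\min\{\epsilon,\eta\}$ and $\kappa=(N+1)\zeta<1$. By \eqref{envelope}, $R^*$ is concave. Its restriction to $[0,b^*]$ therefore has an increasing convex inverse $G:[0,1]\to[0,b^*]$, and $\E[X_{v^*}]=\int_0^1G(t^N)\,dt$. For $t<1$, Steps 1 and 2 give $R^*(x_v(t))\le\pi_v(t)+\zeta<1$. Hence
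\[
\E[X_v]\le\int_0^1G(\pi_v(t)+\zeta)\,dt .
\]
Define an auxiliary vector by $w_m=\kappa^{N-m}$ for $m=0,\dots,N$, so that $\pi_w(t)=(t+\kappa(1-t))^N$. For each $j$, the top $j$ entries of $(v_m+\zeta)_m$ sum to no more than the top $j$ entries of $w$. For $j=1$ this is $v_N+\zeta\le1$. For $j\ge2$, the first sum is at most $1+\kappa$ and the second is at least $1+\kappa$.

By \eqref{binom}, $\int_s^1H^N_m$ is nonnegative and nondecreasing in $m$. Summation by parts therefore gives $\int_s^1(\pi_v+\zeta)\le\int_s^1\pi_w$ for all $s$. Both integrands are nondecreasing with values in $[0,1]$, so the quantile characterization of the increasing convex order yields
\[
\E[X_v]\le\int_0^1G(\pi_w(t))\,dt=\frac1{1-\kappa}\int_\kappa^1G(r^N)\,dr\le\frac{\E[X_{v^*}]}{1-\kappa}.
\]
Thus $\delta_N(p)\le(N+1)\eta$.

\textbf{Step 4: the lower bound.} Let $q=p_{\min}$, and fix $s\in(0,1-q)$ and $r\in(s,s+q)$. Take $v=(0,\dots,0,\frac12,\frac12)$ and $w=v^*$, and put $\sigma=r(\log N)/N$ and $s'=s+\sigma$. Here $\pi_v(t)=\frac12\big(t^N+Nt^{N-1}(1-t)\big)$. For fixed $t\in(0,1)$, as $N\to\infty$,
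\[
\frac{\pi_w(t+\sigma)}{\pi_v(t)}\sim\frac{2t}{1-t}\,N^{r/t-1}.
\]
This ratio tends to infinity at $t=s$ and to zero at $t=s+q$. So Lemma \ref{lem:family} applies for large $N$.

We have $\int_0^t\pi_v\le t^N/2=o(\pi_v(t))$ and $\int_0^{t+\sigma}\pi_w\le\pi_w(t+\sigma)/N$. Therefore
\[
\frac{M_v(t)}{\pi_v(t)}\to1-t,\qquad\frac{M_w(t+\sigma)}{\pi_w(t+\sigma)}\to1-t .
\]
It follows that \eqref{gap} tends to $(1-s)-(1-s-q)=q$. Also, $a\sim(s')^{-N}\le s^{-N}$ and $a'\sim1/\pi_v(s+q)=o(s^{-N})$. Since $\Phi_v(0)=1/(N+1)$, we get $\E[X_v]\le s^{-N}$ for large $N$.

If $K>2$, give $B$ the probability $p_{\min}$, and let the other $K-1$ types be concave functions that differ from $c_A$ only where their cost exceeds $1$. They can all use $A$'s strategy, so nothing changes.

Thus $\delta_N(p)\ge\frac q2s^N$ for all large $N$. Letting $s\uparrow1-p_{\min}$ and combining this with Step 3 proves the limit.
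\end{proof}

\end{document}
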